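\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thrm}{Theorem}[section]
\newtheorem{lemma}[thrm]{Lemma}
\newtheorem{rmrk}[thrm]{Remark}
\newtheorem{dfn}[thrm]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\cR}{\mathcal R}
\newcommand{\p}{\partial}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title[A short proof of space like unique continuation]{A short proof of space like strong unique continuation for sublinear parabolic equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Banerjee and Manna that a bounded solution of a backward sublinear parabolic equation vanishes identically at $t=0$ if its trace there vanishes to infinite order at one point. The proof uses one integration by parts identity, whose integrand is pointwise positive on a region slightly wider than a paraboloid, and one application of the resulting Carleman estimate. Only standard interior regularity is quoted. The argument also covers the linear case and the endpoint exponent $q=1$.
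\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

The aim of this note is to give a simpler proof of the main theorem of Banerjee and Manna \cite{BM}, which concerns the backward sublinear equation \eqref{sub} below. An elliptic equation has the strong unique continuation property if no nontrivial solution vanishes to infinite order at a point. The space like version of this property, for a parabolic equation, says that if $u(\cdot,t_0)$ vanishes to infinite order at a point, then $u(\cdot,t_0)\equiv0$.

\medskip

The elliptic theory goes back to Carleman \cite{Car}. Lipschitz principal parts were treated by weighted estimates in \cite{AKS}, and by the frequency function in \cite{GL}. For parabolic equations, Lin \cite{L} dealt with time independent coefficients, and Poon \cite{Po} used a frequency function with Gaussian weight to study global solutions. For local solutions of the heat equation no conclusion at other times is possible, as an example of Jones \cite{J} shows. Space like unique continuation for time dependent coefficients was proved by Escauriaza and Fern\'andez \cite{EF} for solutions vanishing to infinite order in space and time. Fern\'andez \cite{Fe} and Alessandrini and Vessella \cite{AV} showed that vanishing in space is enough. Quantitative forms can be found in \cite{EFV,V}, and rough coefficients were treated by Koch and Tataru \cite{KT}.

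\medskip

These results do not apply to $-\Delta u=|u|^{q-2}u$ with $q<2$, because the potential $|u|^{q-2}$ blows up on the zero set of $u$. Indeed, unique continuation fails when the sign of the right hand side is reversed. With the good sign, the weak property is due to Soave and Weth \cite{SW}, and the strong one to R\"uland \cite{Ru} and to Soave and Terracini \cite{ST}. The parabolic theorem was proved in \cite{BM}, and was then used by Arya and Banerjee \cite{AB} to obtain backward uniqueness for global solutions. We know of no proof of it other than the one in \cite{BM}.

\medskip

Writing $X=(x,t)$, we consider
\begin{equation}\label{sub}
\dv(A(X)\nabla u)+\p_tu+f(X,u)+Vu=0 .
\end{equation}
The Borel function $f(X,z)$ is bounded on bounded sets and differentiable in $X$, and $F(X,z)=\int_0^zf(X,z')\,dz'$. We assume that for some $q\in[1,2)$, $K>0$ and all $|z|<1$,
\begin{equation}\label{a1}
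\begin{cases}
f(X,0)=0,\qquad 0\le zf(X,z)\le qF(X,z),\\
|\nabla_Xf|\le K|f|,\qquad |\nabla_XF|\le KF .
\end{cases}
\end{equation}
The matrix $A$ is symmetric, and for some $\lambda,C_0>0$ and $0<\beta\le1$,
\begin{equation}\label{coef}
\begin{cases}
\lambda I\le A\le\lambda^{-1}I,\qquad |A(x,t)-A(x',t')|\le C_0(|x-x'|^2+|t-t'|)^{\beta/2},\\
|\nabla A|\le C_0|x|^{\beta-1},\qquad |\p_tA|\le C_0t^{\beta/2-1}.
\end{cases}
\end{equation}

\begin{thrm}\label{main}
Assume \eqref{a1}, \eqref{coef} and $|V|\le M$. Let $u$ be a bounded weak solution of \eqref{sub} in $B_2\times[0,2)$. If $u$ vanishes to infinite order in space at $(0,0)$, in the sense of Definition \ref{van}, then $u(\cdot,0)\equiv0$ in $B_2$.
\end{thrm}

This is \cite[Theorem 1.1]{BM}, where it is assumed in addition that $q>1$, that $zf>0$ for $0<|z|<1$, and that $|f|\le\kappa|z|^{p-1}$ for some $p>1$. We do not need these conditions, so $f\equiv0$ and $f=\operatorname{sgn}z$ are allowed.

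\medskip

We deduce Theorem \ref{main} from a Carleman estimate with the following weight. Let $\nu=\beta/8$. Given a small $\delta>0$, a large $\alpha$, and a shift $0<a<\delta/(8\alpha)$, put
\begin{equation}\label{defk}
\tau=t+a,\qquad s=\alpha\tau,\qquad \theta=(\alpha t)^\nu,\qquad k=\alpha\Big(\frac1\tau+\dot\theta\Big)e^{-5\theta},
\end{equation}
where the dot denotes $d/dt$. Define
\begin{equation}\label{defG}
G=w(t)\,e^{-|x|^2/4\tau},\qquad \frac{\dot w}{w}=-2k+2\dot\theta+\frac{2-n}{2\tau},\qquad w=1\ \text{ when } s=\delta .
\end{equation}
For small $s$, the factor $w$ lies between two negative powers of $s$ of order $\alpha$ (Lemma \ref{weight}). We work on the region
\[
\cR=\{(x,t):\ t>0,\ \ s<2\delta,\ \ |x|^2<2s^{1-\nu}\},
\]
whose top is at the time $T=2\delta/\alpha-a$.

\begin{thrm}\label{carl}
Let $0<r\le1$. Suppose that in $B_r\times(0,r^2)$ the function $f$ satisfies \eqref{a1}, and that $A$ is symmetric, uniformly elliptic and satisfies
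\begin{equation}\label{norm}
|A-I|+|x||\nabla A|\le C_1(|x|^2+t)^{\beta/2},\qquad |\p_tA|\le C_1t^{\beta/2-1}.
\end{equation}
There exist $\delta_0=\delta_0(n,\beta,C_1,r)$ and $\alpha_0=\alpha_0(n,\beta,C_1,q,K)$ with the following property. Let $\delta\le\delta_0$, $\alpha\ge\alpha_0$ and $0<t_0\le a<\delta/(8\alpha)$. If $v$ is admissible on $B_r\times[t_0,T]$ (Definition \ref{adm}) and vanishes outside $\cR$, then, with $g=\dv(A\nabla v)+\p_tv+f(X,v)$,
\begin{equation}\label{Car}
2\nu\alpha\int_{t>t_0}(v^2+|\nabla v|^2)\,G\,dX\le\int_{t>t_0}g^2G\,dX+4\int_{t=t_0}\big(F(X,v)+kv^2\big)\,G\,dx .
\end{equation}
\end{thrm}

The proof in \cite{BM} imports four lemmas from \cite{EF}: two integral identities, an analysis of an ordinary differential equation for a convexified time variable, and weighted inequalities in Gaussian space. The last of these is applied to the error terms one by one, and leaves a remainder in the Carleman estimate. The estimate is then summed over $\alpha$ using Stirling's formula and made pointwise by Moser's estimate. Finally, the argument is repeated with a shifted weight, to pass from vanishing in space to vanishing in space and time. Three changes shorten this.
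\begin{enumerate}
\item We cut the solution off on $\cR$. This region is wide enough for $G$ to be negligible near its lateral boundary, and narrow enough for every error caused by $A$ to be \emph{pointwise} smaller than the gain from $\dot\theta$. No weighted inequalities are needed, and \eqref{Car} has no remainder.
\item We put $F$ inside the energy density, and choose the zero order multiplier so that one identity controls both $v$ and $\nabla v$. The nonlinearity then contributes a single term, which is nonnegative because $q<2$.
\item The estimate is uniform in the shift $a$, so it applies directly under the hypothesis of Theorem \ref{main}. Letting $a\to0$ and then $\alpha\to\infty$ ends the local argument, with no summation and no pointwise decay estimate.
\end{enumerate}

Several ingredients are not new. The convexified Gaussian weight and the correction $h$ in \eqref{defH} come from \cite{EF}. Lemma \ref{rellich} is a nonlinear form of the Rellich identity of that paper (see also \cite{WZ}), and its energy density is that of a Weiss type functional, as in \cite{ST,AB}. The time shift comes from \cite{Fe,EFV}, and the use of $zf\le qF$ from \cite{SW,Ru,BM}. Related localizations appear in \cite{KT}, to a truncated paraboloid, and in \cite{V}, to level sets of the weight. Reading off the conclusion at times $t\sim1/\alpha$ is also done in \cite{KT}.

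\medskip

Section \ref{s2} contains the notation, the identity and the properties of the weight. Both theorems are proved in Section \ref{s3}.

\section{Notations and Preliminaries}\label{s2}

We write $B_r$ for the ball of radius $r$ about $0\in\R^n$. The operators $\nabla$ and $\dv$ act in $x$, and $Lv=\dv(A\nabla v)$. For a vector field $b$, the matrix $\nabla b$ has entries $(\nabla b)_{ij}=\p_jb_i$.

We use the following standard facts. Part (i) is the Schauder estimate for divergence form equations with H\"older coefficients \cite[Chapter IV]{Li}. It holds up to $t=0$ because the equation is backward. Part (ii) is the energy estimate for symmetric coefficients that are locally Lipschitz in $t$ \cite[Chapter III]{LSU}.

\begin{lemma}\label{reg}
Assume \eqref{coef}, and let $u$ be a bounded weak solution of $Lu+\p_tu=\varphi$ in $B_2\times(0,2)$, with $\varphi\in L^\infty$. Then:
\begin{enumerate}
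\item[(i)] $u$ and $\nabla u$ are continuous on $B_2\times[0,2)$, and $|u(x,t)-u(x,0)|\le Ct^{1/2}$ on each compact subset of it;
\item[(ii)] $\p_tu$ and $Lu$ belong to $L^2_{loc}(B_2\times(0,2))$.
\end{enumerate}
\end{lemma}

\begin{dfn}\label{adm}
Let $0<t_0<T<r^2$. A function $v$ is admissible on $B_r\times[t_0,T]$ if $v$ and $\nabla v$ are continuous, $|v|<1$, $\p_tv,Lv\in L^2$, and $v$ vanishes at $t=T$ and near $\p B_r\times[t_0,T]$.
\end{dfn}

The next lemma contains all the integrations by parts in the paper. Integrals in $dX$ are over $B_r\times(t_0,T)$, and $f,F,ZF$ are evaluated at $(X,v(X))$. In $ZF$, the vector field $Z$ acts on the first argument only.

\begin{lemma}\label{rellich}
Let $A$ and $f$ be as in Theorem \ref{carl}, let $G=w(t)e^{-|x|^2/4\tau}$ with $w$ smooth and positive on $[t_0,T]$, and let $H$ be a Lipschitz function. Put
\[
b=\frac{Ax}{2\tau},\qquad Z=\p_t+\ip{b}{\nabla},\qquad P=\frac{LG-\p_tG}{G},\qquad \Lambda=H-\frac P2 .
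\]
If $v$ is admissible and $g=Lv+\p_tv+f$, then
\begin{equation}\label{key}
\int QG\,dX\le\frac14\int g^2G\,dX+\int_{t=t_0}\Big(F+\frac12Hv^2\Big)G\,dx,
\end{equation}
where $Q=Q_1+Q_2+Q_3+Q_4$ and
\begin{align*}
Q_1&=\Lambda\ip{A\nabla v}{\nabla v}-\ip{(\nabla b)A\nabla v}{\nabla v}+\tfrac12\ip{(ZA)\nabla v}{\nabla v},\\
Q_2&=-\big(\Lambda H+\tfrac12ZH\big)v^2,\qquad Q_3=v\ip{A\nabla v}{\nabla H},\qquad Q_4=PF-Hvf-ZF .
\end{align*}
\end{lemma}

\begin{proof}
Since $A\nabla G=-Gb$, we have
\[
g=(Zv-Hv)+N,\qquad N=G^{-1}\dv(GA\nabla v)+f+Hv .
\]
Let $E=\frac12\ip{A\nabla v}{\nabla v}-F-\frac12Hv^2$. As $(Zv-Hv)N\le g^2/4$ and $-E\le F+\frac12Hv^2$, it suffices to prove the identity
\begin{equation}\label{id}
\int(Zv-Hv)\,NG\,dX=\int QG\,dX+\int_{t=t_0}EG\,dx .
\end{equation}
From $\nabla Zv=Z\nabla v+(\nabla b)^T\nabla v$ and the chain rule,
\[
\ip{A\nabla v}{\nabla Zv}-(f+Hv)Zv=ZE+J,
\]
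where
\[
J=\ip{(\nabla b)A\nabla v}{\nabla v}-\tfrac12\ip{(ZA)\nabla v}{\nabla v}+ZF+\tfrac12(ZH)v^2 .
\]
Also $\p_tG+\dv(Gb)=-PG$. Integrating by parts twice, we get
\begin{equation}\label{id1}
\int(Zv)\,NG\,dX=-\int(ZE+J)\,G\,dX=-\int(PE+J)\,G\,dX+\int_{t=t_0}EG\,dx .
\end{equation}
One more integration by parts gives
\begin{equation}\label{id2}
-\int Hv\,NG\,dX=\int\Big[H\big(\ip{A\nabla v}{\nabla v}-Hv^2\big)+v\ip{A\nabla v}{\nabla H}-Hvf\Big]G\,dX .
\end{equation}
Since $-PE=-\frac P2\big(\ip{A\nabla v}{\nabla v}-Hv^2\big)+PF$, the sum of \eqref{id1} and \eqref{id2} is \eqref{id}.

The middle expression in \eqref{id1} involves second derivatives of $v$. The equality of the outer two is justified separately for the two parts of $Z$. For $\p_t$ it is the usual energy identity, obtained with difference quotients in $t$. This requires only that $\p_tv,Lv\in L^2$ and that $GA$ is symmetric and Lipschitz in $t$. For $\ip b\nabla$, note that $A$ is locally Lipschitz away from $x=0$, so that $\nabla^2v(\cdot,t)\in L^2_{loc}(B_r\setminus\{0\})$ for a.e.\ $t$ by \cite[Theorem 8.8]{GT}. The computation is thus valid for $b$ multiplied by a standard cutoff that vanishes for $|x|\le\varepsilon$ and equals $1$ for $|x|\ge2\varepsilon$. Since $|b|\le C|x|$, these fields are Lipschitz in $x$ uniformly in $\varepsilon$, and we let $\varepsilon\to0$ by dominated convergence. The chain rule for $F(X,v)$ holds even if $f$ is discontinuous in $z$, because $\nabla_Xv=0$ a.e.\ on the preimage of a null set.
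\end{proof}

We next record what we need about the functions in \eqref{defk} and \eqref{defG}. Set $m=\tau^{-1}+\dot\theta$.

\begin{lemma}\label{weight}
Suppose that $e^{-5(2\delta)^\nu}\ge3/4$ and $\alpha\ge2n+4$. Then, for $0<t\le T$,
\begin{gather}
\tfrac34\alpha m\le k\le\alpha m,\qquad -\dot k\ge\Big(\frac1\tau+4\dot\theta\Big)k,\label{k}\\
(\delta/s)^\alpha\le w\le s^{-3\alpha}\ \text{ if } s\le\delta,\qquad w\le1\ \text{ if } s\ge\delta.\label{w}
\end{gather}
\end{lemma}

\begin{proof}
The bounds for $k$ follow from $0\le\theta\le(2\delta)^\nu$. Since $\theta$ is increasing and concave,
\[
\frac{\dot k}{k}+\frac1\tau=\frac{d}{dt}\log(\tau k)=\frac{\dot\theta+\tau\ddot\theta}{1+\tau\dot\theta}-5\dot\theta\le-4\dot\theta .
\]
This proves \eqref{k}. By \eqref{defG} we have $|\dot w/w+2k|\le(n+2)m\le\alpha m/2$, and so $\alpha m\le-\dot w/w\le3\alpha m$. Integrating from the time at which $s=\delta$, and using $0\le\theta\le1$ and $e\delta\le1$, we obtain \eqref{w}.
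\end{proof}

Finally, the hypothesis of Theorem \ref{main} has the following meaning.

\begin{dfn}\label{van}
A function $u$ vanishes to infinite order in space at $(y,0)$ if for each $j>0$ there is $C_j$ such that $|u(x,0)|\le C_j|x-y|^j$ for all $x$ near $y$.
\end{dfn}

\section{Proof of the main results}\label{s3}

\subsection*{Proof of Theorem \ref{carl}}

\begin{proof}
In this proof, $C$ and the constants in $O(\cdot)$ depend only on $n,\beta,C_1$. We take $\delta$ and $\alpha$ as in Lemma \ref{weight}, with $\delta$ so small that $\overline\cR\subset B_{r/2}\times[0,r^2/2]$. We apply Lemma \ref{rellich} with the weight \eqref{defG} and
\begin{equation}\label{defH}
H=k+h,\qquad h=\frac{\ip{(A-I)x}{x}}{8\tau^2},
\end{equation}
and show that $Q$ is pointwise positive on $\cR$. A direct computation gives $P=2h-\dv b-\dot w/w$. Hence $h$ cancels in $\Lambda$, and by \eqref{defG},
\begin{equation}\label{Lam}
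\Lambda=\frac1{2\tau}+\dot\theta+\frac12\Big(\dv b-\frac n{2\tau}\Big).
\end{equation}

On $\cR$ we have $t\le s\le1$ and $|x|^2\le2s^{1-\nu}$. As $\beta=8\nu$, it follows that $(|x|^2+t)^{\beta/2}\le Cs^{3\nu}$. Moreover,
\[
\dot\theta=\nu\alpha^\nu t^{\nu-1}\ge\nu\max\{t^{\nu-1},\,s^\nu/\tau\}.
\]
Therefore \eqref{norm} and \eqref{k} give, on $\cR$,
\begin{equation}\label{small}
|A-I|\le Cs^{3\nu},\qquad \frac{|A-I|+|x||\nabla A|}{\tau}+|\p_tA|\le Cs^{2\nu}\dot\theta,\qquad \frac{|x|^2}{\tau^2}\le\frac{2\alpha s^{-\nu}}{\tau}\le3s^{-\nu}k .
\end{equation}
Inserting \eqref{small} in the formulas for $b$, $\Lambda$ and $h$, we find
\begin{gather}
\Big|\nabla b-\frac I{2\tau}\Big|+\Big|\Lambda-\frac1{2\tau}-\dot\theta\Big|+|ZA|\le Cs^{2\nu}\dot\theta,\label{e1}\\
|h|\le Cs^{2\nu}k,\qquad \frac{|h|}\tau+|Zh|\le Cs^\nu\dot\theta k,\qquad |\nabla h|\le Cs^\nu\dot\theta\sqrt k .\label{e2}
\end{gather}

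In $Q_1$ the two terms of size $1/(2\tau)$ cancel, by \eqref{e1}. In $Q_2$ we use \eqref{e1}, \eqref{e2} and \eqref{k}, and in $Q_3$ we use \eqref{e2}. Thus
\begin{align*}
Q_1&=\dot\theta\ip{A\nabla v}{\nabla v}+O(s^{2\nu}\dot\theta)|\nabla v|^2\ \ge\ (1-Cs^\nu)\,\dot\theta\,|\nabla v|^2,\\
Q_2&=\Big[-\Big(\frac1{2\tau}+\dot\theta\Big)k-\frac{\dot k}2+O(s^\nu\dot\theta k)\Big]v^2\ \ge\ (1-Cs^\nu)\,\dot\theta\,kv^2,\\
|Q_3|&\le Cs^\nu\,\dot\theta\,(|\nabla v|^2+kv^2).
\end{align*}
Since $s<2\delta$, we can choose $\delta_0$ so that
\[
Q_1+Q_2+Q_3\ge\tfrac12\dot\theta\,(|\nabla v|^2+kv^2)\qquad\text{and}\qquad |h|\le k/3 .
\]
In particular, $\alpha m/2\le H\le2k$.

We turn to the nonlinear term. We have $P=2H-2\Lambda$, $|\Lambda|\le Cm$ and $1+|b|\le Cm$. So \eqref{a1} yields
\begin{equation}\label{Q4}
Q_4\ge\Big[(2-q)H-2\Lambda-K(1+|b|)\Big]F\ge\Big[\frac{2-q}2\,\alpha-C(1+K)\Big]mF\ge0
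\end{equation}
for $\alpha\ge\alpha_0$.

Finally, $\dot\theta\ge\nu\alpha s^{\nu-1}\ge\nu\alpha$ and $k\ge1$, so $Q\ge\frac12\nu\alpha\,(v^2+|\nabla v|^2)$. Together with $H\le2k$, this turns \eqref{key} into \eqref{Car}.
\end{proof}

\begin{rmrk}
The shift does not improve the bound on $\p_tA$, so $\dot\theta$ has to be singular at $t=0$ even when $a>0$. Through $\Lambda$, this puts the negative term $-2\dot\theta F$ into \eqref{Q4}. The summand $\dot\theta$ in the definition of $k$ compensates for it. This in turn makes $k$ infinite at $t=0$, which is why we integrate from a time $t_0>0$.
\end{rmrk}

\subsection*{Proof of Theorem \ref{main}}

\begin{proof}
Since $f(X,u)+Vu$ is bounded, Lemma \ref{reg} applies to $u$. We first prove a local statement, and then use the connectedness of $B_2$.

\medskip

\emph{Step 1.} Assume in addition that $|u|<1$ and that \eqref{norm} holds in $B_r\times(0,r^2)$. We claim that $u(\cdot,0)=0$ in $B_\rho$, where $\rho>0$ depends only on $n,\beta,C_1,r$.

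Fix $\delta\le\delta_0$ so small that
\begin{equation}\label{del}
e^{-s^{-\nu}/4}\le s^4\qquad\text{for }0<s\le\delta,
\end{equation}
and put $\rho=\sqrt\delta/2$. Let $\alpha\ge\alpha_0$ satisfy $2\nu\alpha\ge M^2+1$. For small $a>0$, let
\[
t_0=a^j,\qquad j=4\alpha/\nu .
\]
From now on $C$ may depend on $u$, on the equation and on $\delta$, but not on $\alpha$ or $a$. The constant $C_\alpha$ may also depend on $\alpha$.

Choose a smooth function $0\le\zeta\le1$ with $\zeta=1$ on $(-\infty,1]$ and $\zeta=0$ on $[2,\infty)$. Put
\[
v=\chi u,\qquad \chi=\zeta(s/\delta)\,\zeta(|x|^2/s^{1-\nu}).
\]
Then $v$ is admissible and vanishes outside $\cR$. We estimate the two terms on the right of \eqref{Car}.

On $\cR'=\{s<\delta,\ |x|^2<s^{1-\nu}\}$ we have $v=u$, and so $|g|\le M|v|$. On $\cR\setminus\cR'$ we write
\[
g=-\chi\big(f(X,u)+Vu\big)+f(X,v)+u\,(\p_t\chi+L\chi)+2\ip{A\nabla\chi}{\nabla u}.
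\]
Here $|\p_t\chi|\le C\alpha/s$, $|\nabla\chi|\le C|x|/s$ and $|\nabla^2\chi|\le C/s$. Since $|x||\nabla A|\le C$, we get $|g|\le C\alpha/s$.

On the same set, $G\le s^2/\delta^2$. Indeed, if $s\ge\delta$, then $G\le1$ by \eqref{w}. Otherwise $|x|^2\ge s^{1-\nu}$, and \eqref{w} and \eqref{del} give
\[
G\le\big(s^{-3}e^{-s^{-\nu}/4}\big)^\alpha\le s^\alpha\le s^2 .
\]
Consequently,
\begin{equation}\label{g}
\int_{t>t_0}g^2G\,dX\le M^2\int_{t>t_0}v^2G\,dX+C\alpha^2 .
\end{equation}

At $t=t_0$ we have $a\le\tau\le2a$. Hence $G\le a^{-3\alpha}$ by \eqref{w}, and $k\le C_\alpha t_0^{\nu-1}$ because $t_0^{1-\nu}\le a$. On the support of $v(\cdot,t_0)$ we have $|x|\le C_\alpha a^{1/4}$. There, Definition \ref{van} with exponent $2j$ gives $|u(x,0)|\le C_\alpha a^{j/2}=C_\alpha t_0^{1/2}$. By Lemma \ref{reg}(i), it follows that $|v(\cdot,t_0)|\le C_\alpha t_0^{1/2}$. Since $F(X,v)\le C|v|$, we conclude that
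\begin{equation}\label{bd}
\int_{t=t_0}\big(F(X,v)+kv^2\big)G\,dx\le C_\alpha a^{-3\alpha}\big(t_0^{1/2}+t_0^\nu\big)\le C_\alpha a^\alpha .
\end{equation}

By \eqref{Car}, \eqref{g}, \eqref{bd} and the choice of $\alpha$,
\[
\int_{t>t_0}v^2G\,dX\le C\alpha^2+C_\alpha a^\alpha .
\]
Consider the slab $B_\rho\times\{\delta/4\le s\le\delta/2\}$. On it $t>t_0$ and $|x|^2<s$, so that $v=u$ and, by \eqref{w}, $G\ge(2e^{-1/4})^\alpha\ge(3/2)^\alpha$. Restricting the last integral to the slab and letting $a\to0$, we obtain
\[
\frac{4\alpha}\delta\int_{\delta/(4\alpha)}^{\delta/(2\alpha)}\int_{B_\rho}u^2\,dx\,dt\le C\alpha^3\Big(\frac23\Big)^\alpha .
\]
As $\alpha\to\infty$, the right hand side tends to $0$. The left hand side tends to $\int_{B_\rho}u(x,0)^2\,dx$, since $u$ is continuous. This proves the claim.

\medskip

\emph{Step 2.} For $y\in B_2$, let $S=A(y,0)^{1/2}$ and $u_y(x,t)=u(y+Sx,t)$. Then $u_y$ solves an equation of the form \eqref{sub}, with the matrix
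\[
A_y(x,t)=S^{-1}A(y+Sx,t)S^{-1},\qquad A_y(0,0)=I .
\]
Its nonlinearity satisfies \eqref{a1} with a new constant $K$, and $u_y$ inherits the regularity in Lemma \ref{reg}.

Let $U$ be the interior of $\{x\in B_2:u(x,0)=0\}$. For $y=0$, condition \eqref{norm} for $A_y$ follows from \eqref{coef}, and $|u_y|<1$ near $(0,0)$ by continuity. Thus $0\in U$ by Step 1.

Now let $y_0\ne0$ be a point of $\overline U\cap B_2$. Near $(y_0,0)$ we have $|u|<1$, and $\nabla A$ is bounded. Hence Step 1 applies to $u_y$, with the same $r$ and $C_1$, for every $y\in U$ close to $y_0$. So $u(\cdot,0)$ vanishes in a ball of fixed radius about each such $y$, and therefore $y_0\in U$. The set $U$ is thus nonempty, open and closed in $B_2$, which means that $U=B_2$.
\end{proof}

\end{document}
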